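\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={15cm,21cm},centering]{geometry}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Sii}{\Sigma_1^1}
\newcommand{\Dii}{\Delta_1^1}
\newcommand{\qo}{\sqsubseteq}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claimm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\title{On $\Sigma_1^1$-completeness in $L$:\\ a proof by least counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

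\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Hyttinen, Kulikov and Moreno:
  if $V=L$ and $\mu<\kappa$ are infinite regular cardinals, then every
  $\Sii$ quasi-order on $\kappa^\kappa$ reduces to inclusion modulo the
  $\mu$-non-stationary ideal. The reduction is defined by a single
  recursion, modelled on Jensen's construction of a diamond sequence,
  and is verified by elementarity and condensation. No guessing or
  second-order reflection principle is used, and the argument applies
  to every stationary subset of~$\kappa$.

  We also deduce their dichotomy for the isomorphism relations of
  countable first-order theories in~$L$.
\end{abstract}

\section{Introduction}

Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
In generalized descriptive set theory \cite{FHK} one compares definable
quasi-orders on $\kappa^\kappa$ by means of Borel reductions, and a
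$\Sii$ quasi-order to which all the others reduce is called
$\Sii$-complete. Each stationary $S\subseteq\kappa$ gives a $\Sii$
quasi-order on $2^\kappa$:
\begin{equation}\label{eq:inclusion}
  \eta\qo^S\xi\iff
  \{\alpha\in S\mid \eta(\alpha)>\xi(\alpha)\}\text{ is non-stationary}.
\end{equation}
We write $\qo^\mu$ when $S$ consists of all the ordinals below $\kappa$
of cofinality~$\mu$.

Friedman, Hyttinen and Kulikov \cite{FHK} showed that, in $L$, every
$\Sii$ set reduces to the $\mu$-club filter. Hyttinen and Kulikov
\cite{HK} went on to show that, in $L$, equality on $\kappa^\kappa$
modulo this filter is a $\Sii$-complete equivalence relation. Hyttinen,
Kulikov and Moreno \cite[Thm~3.1]{HKM20} then proved the theorem which
concerns us here: \emph{if $V=L$, then $\qo^\mu$ is $\Sii$-complete for
every regular $\mu<\kappa$.} It is the set-theoretic part of their
dichotomy, according to which, in $L$ and at successors of uncountable
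regular cardinals, the isomorphism relation of a countable theory is
$\Dii$ or $\Sii$-complete.

We know of two earlier proofs, and both establish a reflection principle
before defining the reduction. The proof in \cite{HKM20} starts from the
canonical diamond sequence, and uses the levels of $L$ which satisfy a
fragment of set theory and believe that an initial segment of this
sequence is a diamond sequence. Its main step \cite[Lemma~3.4]{HKM20}
reflects the failure of a $\Sigma_1$ statement to all such levels at
once, at a point where the diamond guesses correctly. This requires
showing that a set of ordinals obtained from Skolem hulls is definable
over a collapsed hull, and then computing cofinalities and stationarity
in the higher levels. The second proof is due to Fernandes, Moreno and
Rinot \cite{FMR}. They derive a variant $\mathrm{Dl}^*_S(\Pi^1_2)$ of
Devlin's $\diamondsuit^\sharp$ \cite{Dev82} from local club condensation,
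and then obtain from it Lipschitz reductions to $\qo^S$ for every
stationary~$S$. Their method also covers forcing extensions and extender
models, which we do not consider.

The proof in Section~\ref{sec:main} dispenses with these principles. We
apply Jensen's least counterexample recursion \cite{Jen} to the reduction
itself. At stage $\alpha$ we take the $<_L$-least counterexample $t$ to
the correctness of the part already built, and define the next coordinate
so as to destroy~$t$, while respecting those instances of the given
quasi-order which have a witness $<_L t$. As in Jensen's argument, no
counterexample survives to stage~$\kappa$, and this gives one direction
of the reduction. The same fact gives the other direction: a collapsed
elementary submodel contains no counterexample, so every witness in it
comes early enough in $<_L$ to be respected.

None of the theorems below is new, and the version for all stationary $S$
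is due to \cite{FMR}. Besides Jensen's method we borrow two ideas.
Approximating a $\Sii$ relation by means of witnesses from an initial
segment of $L$ goes back to \cite{FHK,HK}. Letting coordinate $\alpha$
compare $\eta\rest\alpha$ with one distinguished element comes from
\cite{HKM17,HKM20}. Our contribution is to let a single least
counterexample determine both the element and the initial segment.
Section~\ref{sec:cor} derives the dichotomy, using the same
model-theoretic results of \cite{FHK} as \cite{HKM20} does.

\section{Preliminaries and Definitions}

The cardinal $\kappa=\kappa^{<\kappa}>\omega$ is fixed from now on. Under
$V=L$ it can be any uncountable regular cardinal. For an ordinal
$\alpha$, the notation $\alpha^\alpha$ stands for the set of functions
from $\alpha$ to $\alpha$. Tuples of functions are restricted
coordinatewise.

The topology of $\kappa^\kappa$ has as a basis the sets
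$\{\eta\mid p\subset\eta\}$ for $p\in\kappa^{<\kappa}$. Closing the basis
under unions and intersections of at most $\kappa$ sets gives the
\emph{Borel} sets. Subspaces and finite powers are treated in the usual
way. A set is $\Sii$ if it is the projection of a closed set along
$\kappa^\kappa$, and $\Dii$ if its complement is $\Sii$ as well. Both
classes are closed under unions and intersections of at most $\kappa$
sets, and so contain the Borel sets; see~\cite{FHK}.

\begin{definition}
  Let $Q$ and $R$ be quasi-orders (reflexive transitive relations) on
  Borel sets $X$ and $Y$. A \emph{reduction} of $Q$ to $R$ is a map
  $f\colon X\to Y$ such that
  $\eta\mathrel{Q}\xi\iff f(\eta)\mathrel{R}f(\xi)$ for all
  $\eta,\xi\in X$. It is \emph{Borel} if preimages of open sets are
  Borel. A $\Sii$ quasi-order $R$ is \emph{$\Sii$-complete} if every
  $\Sii$ quasi-order has a Borel reduction to $R$. For
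  \emph{$\Sii$-complete equivalence relations}, replace ``quasi-order''
  by ``equivalence relation''.
\end{definition}

It is enough to reduce quasi-orders whose domain is all of
$\kappa^\kappa$. Indeed, the union of a $\Sii$ quasi-order on a Borel set
$X$ with the identity on $\kappa^\kappa$ is a $\Sii$ quasi-order, and a
reduction of this union can be restricted to~$X$.

By a \emph{closure point} of $c\in\alpha^\alpha$ we mean an ordinal
$\delta$ with $0<\delta<\alpha$ and $c[\delta]\subseteq\delta$. The
closure points of any $c\in\kappa^\kappa$ form a club. Conversely, a club
$C\subseteq\kappa$ contains all closure points of
$\beta\mapsto\min(C\setminus(\beta+1))$. So \eqref{eq:inclusion} can be
restated as follows, which also shows that $\qo^S$ is~$\Sii$.

\begin{fact}\label{fact:closure}
  We have $\eta\qo^S\xi$ if and only if there is $c\in\kappa^\kappa$ such
  that $\eta(\delta)\le\xi(\delta)$ for every closure point
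  $\delta\in S$ of~$c$.
\end{fact}

The next fact lists all that we use about $L$ and its canonical
well-ordering~$<_L$.

\begin{fact}[$V=L$]\label{fact:L}\mbox{}
  \begin{enumerate}
  \item GCH holds, and $L_{\kappa^+}$ consists of the sets of hereditary
    cardinality at most~$\kappa$.
  \item For every limit $\gamma>\omega$, the set $L_\gamma$ is an initial
    segment of $<_L$, and the restriction of $<_L$ to $L_\gamma$ is
    defined over $L_\gamma$ by a parameter-free formula independent
    of~$\gamma$.
  \item The transitive collapse of any $M\prec L_{\kappa^+}$ is
    $L_\gamma$ for some limit $\gamma>\omega$.
  \item Let $z\subseteq L_{\kappa^+}$ be finite. For all $\alpha$ in some
    club of $\kappa$, there is $M\prec L_{\kappa^+}$ with $z\subseteq M$
    and $M\cap\kappa=\alpha$.
  \end{enumerate}
\end{fact}

Items (i)--(iii) are classical; see \cite[Ch.~II]{Dev84}. Item (iv) holds
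because the Skolem hulls of the sets $\alpha\cup z$, $\alpha<\kappa$,
form a continuous increasing chain of models of size less than~$\kappa$.

\section{$\Sii$-completeness of $\qo^S$ in $L$}\label{sec:main}

Our goal is the following theorem. Taking $S$ to be the set of ordinals
below $\kappa$ of cofinality $\mu$ gives \cite[Thm~3.1]{HKM20}.

\begin{theorem}[$V=L$]\label{thm:main}
  Let $\kappa>\omega$ be regular and let $S\subseteq\kappa$ be
  stationary. Every $\Sii$ quasi-order $Q$ on $\kappa^\kappa$ has a
  continuous reduction to $\qo^S$. Hence $\qo^S$ is $\Sii$-complete.
\end{theorem}

Assume $V=L$ and fix $S$ and $Q$. Choose a closed
$K\subseteq(\kappa^\kappa)^3$ such that
$$\eta\mathrel{Q}\xi\iff\exists w\ (\eta,\xi,w)\in K,$$
and let $W=\{b\rest\delta\mid b\in K,\ \delta<\kappa\}$ be its tree.

\begin{definition}\label{def:approx}
  Let $\alpha\le\kappa$. An \emph{$\alpha$-triple} is an element of
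  $(\alpha^\alpha)^3$. An $\alpha$-triple $b$ is a \emph{branch} if
  $b\rest\delta\in W$ for all $\delta<\alpha$.

  Given an $\alpha$-triple $t$ and $p,q\in\alpha^\alpha$, write
  $p\le_t q$ if there is a finite chain of $\alpha$-triples
  $$(p_0,p_1,w_0),\ (p_1,p_2,w_1),\ \dots,\ (p_{n-1},p_n,w_{n-1}),
    \qquad p_0=p,\quad p_n=q,$$
  each of which is a branch and is $<_L t$. We allow $n=0$, so $\le_t$
  is a quasi-order on~$\alpha^\alpha$.
\end{definition}

Since $K$ is closed, a $\kappa$-triple is a branch exactly when it lies
in $K$. As $Q$ is reflexive and transitive, it follows that for every
$\kappa$-triple~$t$,
\begin{equation}\label{eq:sound}
  \eta\le_t\xi\ \Longrightarrow\ \eta\mathrel{Q}\xi.
\end{equation}

\begin{definition}\label{def:bad}
  We define sets $U_\alpha\subseteq\alpha^\alpha$, $\alpha<\kappa$, by
  recursion. Suppose that $\alpha\le\kappa$ and that $U_\delta$ has been
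  defined for all $\delta<\alpha$. Call an $\alpha$-triple $t=(p,q,c)$
  \emph{bad} if
  \begin{itemize}
  \item[(B1)] $p\not\le_t q$, and
  \item[(B2)] for every closure point $\delta\in S\cap\alpha$ of $c$, if
    $p\rest\delta\in U_\delta$, then $q\rest\delta\in U_\delta$.
  \end{itemize}
  Now suppose $\alpha<\kappa$. If no $\alpha$-triple is bad, let
  $U_\alpha=\varnothing$. Otherwise let $t=(p,q,c)$ be the $<_L$-least
  bad $\alpha$-triple, and put
  $$U_\alpha=\{r\in\alpha^\alpha\mid p\le_t r\}.$$
  In this case $p\in U_\alpha$, $q\notin U_\alpha$, and $U_\alpha$ is
  upward closed under~$\le_t$.
\end{definition}

By Fact~\ref{fact:L}(i), the sets $\kappa$, $S$, $W$ and
$\langle U_\delta\mid\delta<\kappa\rangle$ belong to $L_{\kappa^+}$. For
$\alpha<\kappa$, let us say that $M\prec L_{\kappa^+}$ is an
\emph{$\alpha$-model} if these four sets are elements of $M$ and
$M\cap\kappa=\alpha$. By Fact~\ref{fact:L}(iv), any given $\kappa$-triple
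belongs to an $\alpha$-model for club many~$\alpha$.

\begin{lemma}\label{lem:collapse}
  Let $M$ be an $\alpha$-model.
  \begin{enumerate}
  \item The map $t\mapsto t\rest\alpha$ is a $<_L$-preserving bijection
    from the $\kappa$-triples in $M$ onto a $<_L$-initial segment of the
    $\alpha$-triples.
  \item A $\kappa$-triple $t\in M$ is a branch if and only if
    $t\rest\alpha$ is a branch.
  \item A $\kappa$-triple $t\in M$ is bad if and only if $t\rest\alpha$
    is bad.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $\pi\colon M\to L_\gamma$ be the transitive collapse, as in
  Fact~\ref{fact:L}(iii). It fixes the ordinals below $\alpha$ and sends
  $\kappa$ to $\alpha$, so it maps $M\cap\kappa^\kappa$ bijectively onto
  $L_\gamma\cap\alpha^\alpha$. For $\eta\in M\cap\kappa^\kappa$ and
  $\delta<\alpha$ we have $\eta(\delta)\in M\cap\kappa=\alpha$, whence
  $\pi(\eta)(\delta)=\pi(\eta(\delta))=\eta(\delta)$. Thus
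  $\pi(\eta)=\eta\rest\alpha$, and likewise for triples. By
  Fact~\ref{fact:L}(ii), $\pi$ preserves $<_L$ and its range is an
  initial segment of~$<_L$.

  (ii) The set $\{\delta<\kappa\mid t\rest\delta\notin W\}$ belongs to
  $M$. By elementarity it is non-empty if and only if it has an element
  in $M\cap\kappa=\alpha$.

  (iii) Let $t=(\eta,\xi,c)$. The set of $\delta<\kappa$ at which (B2)
  fails for $t$ also belongs to $M$. So, as in (ii), condition (B2) holds
  for $t$ if and only if it holds for $t\rest\alpha$. It remains to check
  that
  $$\eta\le_t\xi\iff\eta\rest\alpha\le_{t\rest\alpha}\xi\rest\alpha.$$
  If some chain witnesses the left side, then by elementarity a chain of
  triples from $M$ does. By (i) and (ii), its restriction to $\alpha$
  witnesses the right side. Conversely, take a chain witnessing the right
  side. Each of its members is a branch $<_L t\rest\alpha$, so by (i) and
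  (ii) it is the restriction of a branch which lies in $M$ and is
  $<_L t$. Since restriction to $\alpha$ is injective on
  $M\cap\kappa^\kappa$, these branches form a chain from $\eta$
  to~$\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Define $\F\colon\kappa^\kappa\to2^\kappa$ by
  $$\F(\eta)(\alpha)=1\iff\eta\rest\alpha\in U_\alpha.$$
  This map is continuous, because $\eta\rest\alpha$ determines
  $\F(\eta)\rest\alpha$.

  \begin{claimm}
    No $\kappa$-triple is bad.
  \end{claimm}

  \begin{proof}
    Otherwise let $t=(\eta,\xi,c)$ be the $<_L$-least bad
    $\kappa$-triple. As $S$ is stationary, $t$ belongs to an
    $\alpha$-model for some $\alpha\in S$. By
    Lemma~\ref{lem:collapse}(i) and (iii), $t\rest\alpha$ is the
    $<_L$-least bad $\alpha$-triple. Hence $\eta\rest\alpha\in U_\alpha$
    and $\xi\rest\alpha\notin U_\alpha$. But $\alpha$ is a closure point
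    of $c$ which lies in $S$, so this contradicts (B2) for~$t$.
  \end{proof}

  Suppose that $\F(\eta)\qo^S\F(\xi)$. By Fact~\ref{fact:closure} there
  is $c\in\kappa^\kappa$ such that $t=(\eta,\xi,c)$ satisfies (B2). By
  the Claim, $t$ cannot satisfy (B1). So $\eta\le_t\xi$, and
  \eqref{eq:sound} gives $\eta\mathrel{Q}\xi$.

  Conversely, suppose that $\eta\mathrel{Q}\xi$, and fix a branch
  $b=(\eta,\xi,w)$. Let $\alpha$ be any of the club many ordinals for
  which $b$ belongs to an $\alpha$-model $M$. It suffices to show that
  $\eta\rest\alpha\in U_\alpha$ implies $\xi\rest\alpha\in U_\alpha$.
  This is trivial if $U_\alpha=\varnothing$, so assume that there is a
  bad $\alpha$-triple, and let $t$ be the $<_L$-least one. By
  Lemma~\ref{lem:collapse} and the Claim, the restrictions of the
  $\kappa$-triples in $M$ form an initial segment of the $\alpha$-triples
  with no bad member. This segment contains $b\rest\alpha$ and omits $t$,
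  so $b\rest\alpha<_L t$. Since $b\rest\alpha$ is a branch, we get
  $\eta\rest\alpha\le_t\xi\rest\alpha$. As $U_\alpha$ is upward closed
  under $\le_t$, the required implication follows.
\end{proof}

\begin{xrem}
  If $Q$ is the identity, then for limit $\alpha$ the relations $\le_t$
  are the identity too, and $U_\alpha$ has at most one element. For every
  $\eta$ the set $\{\alpha\in S\mid\eta\rest\alpha\in U_\alpha\}$ is
  stationary, because $\F(\eta)\not\qo^S\F(\xi)$ whenever $\xi\ne\eta$.
  In this special case the argument is Jensen's proof
  of~$\diamondsuit_S$.
\end{xrem}

\section{Corollaries to Theorem~\ref{thm:main}}\label{sec:cor}

The deductions in this section follow \cite[Section~4]{HKM20}. We include
them so that the dichotomy is obtained without appeal to any result of
that paper.

\subsection{$\Sii$-completeness of $E^2_S$ in $L$}

For $\eta,\xi\in2^\kappa$, let $\eta\mathrel{E^2_S}\xi$ mean that
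$\eta\qo^S\xi$ and $\xi\qo^S\eta$. The relation $E^2_\mu$ is obtained from
$\qo^\mu$ in the same way.

\begin{corollary}[$V=L$]\label{cor:E}
  For every stationary $S\subseteq\kappa$, every $\Sii$ equivalence
  relation has a continuous reduction to~$E^2_S$.
\end{corollary}

\begin{proof}
  Theorem~\ref{thm:main} gives a continuous reduction to $\qo^S$. The
  relation being reduced is symmetric, so the same map reduces it
  to~$E^2_S$.
\end{proof}

\subsection{The dichotomy for isomorphism relations in $L$}

Fix a countable relational vocabulary. As usual, a bijection between
$\kappa^{<\omega}$ and $\kappa$ lets us read each $\eta\in2^\kappa$ as the
atomic diagram of a structure $\A_\eta$ with domain $\kappa$. For a
first-order theory $T$, the set $\Mod_T=\{\eta\mid\A_\eta\models T\}$ is
Borel. Let $\cong_T$ be the equivalence relation on $2^\kappa$ which is
isomorphism on $\Mod_T$ and puts all the remaining codes into one further
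class. It is~$\Sii$.

A complete theory is \emph{classifiable} if it is superstable and has
neither DOP nor OTOP. We quote three results of \cite{FHK}, under a
cardinal hypothesis which suffices for all of them.

\begin{theorem}[{\cite[Thms~70, 79 and 86]{FHK}}]\label{thm:FHK}
  Let $\kappa=\lambda^+=2^\lambda$ with
  $\lambda^{<\lambda}=\lambda>\omega$, and let $T$ be a complete
  countable theory with infinite models.
  \begin{enumerate}
  \item For classifiable $T$, the relation $\cong_T$ is $\Dii$.
  \item For $T$ unstable, or superstable with DOP or OTOP, there is a
    continuous reduction of $E^2_\lambda$ to $\cong_T$.
  \item For $T$ stable but not superstable, there is a continuous
    reduction of $E^2_\omega$ to~$\cong_T$.
  \end{enumerate}
\end{theorem}

\begin{theorem}[$V=L$]\label{thm:dichotomy}
  Let $\kappa=\lambda^+$ with $\lambda>\omega$ regular. For every
  countable first-order theory $T$, complete or not, $\cong_T$ is $\Dii$
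  or is a $\Sii$-complete equivalence relation.
\end{theorem}

\begin{proof}
  By GCH the cardinal hypothesis of Theorem~\ref{thm:FHK} holds. Let
  $\mathcal{C}$ be the set of completions of $T$ which have infinite
  models. Then $|\mathcal{C}|\le2^\omega<\kappa$. The sets $\Mod_{T'}$,
  $T'\in\mathcal{C}$, are closed under isomorphism and partition
  $\Mod_T$, so
  $$\eta\cong_T\xi\iff\eta\cong_{T'}\xi\text{ for all }T'\in\mathcal{C}.$$
  If every $T'\in\mathcal{C}$ is classifiable, then $\cong_T$ is an
  intersection of fewer than $\kappa$ many $\Dii$ sets, and hence
  is~$\Dii$.

  Otherwise fix a non-classifiable $T'\in\mathcal{C}$. By
  Corollary~\ref{cor:E} and Theorem~\ref{thm:FHK}(ii) or (iii), every
  $\Sii$ equivalence relation has a continuous reduction to $\cong_{T'}$.
  Let $g\colon2^\kappa\to2^\kappa$ fix each point of $\Mod_{T'}$ and send
  all other points, if there are any, to one fixed point outside
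  $\Mod_{T'}$. Since $\Mod_{T'}$ is a Borel subset of $\Mod_T$ closed
  under isomorphism, $g$ is a Borel reduction of $\cong_{T'}$ to
  $\cong_T$. Composing the reductions shows that $\cong_T$ is
  $\Sii$-complete.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Dev82}
K.~J. Devlin, \emph{The combinatorial principle $\diamondsuit^\sharp$},
J. Symbolic Logic \textbf{47} (1982), 888--899.

\bibitem{Dev84}
K.~J. Devlin, \emph{Constructibility}, Perspectives in Mathematical
Logic, Springer, Berlin, 1984.

\bibitem{FMR}
G.~Fernandes, M.~Moreno and A.~Rinot, \emph{Inclusion modulo
nonstationary}, Monatsh. Math. \textbf{192} (2020), 827--851.
arXiv:1906.10066.

\bibitem{FHK}
S.-D. Friedman, T.~Hyttinen and V.~Kulikov, \emph{Generalized descriptive
set theory and classification theory}, Mem. Amer. Math. Soc. \textbf{230}
(2014), no.~1081. Theorem numbers are as cited in \cite{HKM20}.

\bibitem{HK}
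T.~Hyttinen and V.~Kulikov, \emph{On $\Sigma^1_1$-complete equivalence
relations on the generalized Baire space}, Math. Log. Q. \textbf{61}
(2015), 66--81. arXiv:1209.3932.

\bibitem{HKM17}
T.~Hyttinen, V.~Kulikov and M.~Moreno, \emph{A Borel-reducibility
counterpart of Shelah's main gap theorem}, arXiv:1602.00605.

\bibitem{HKM20}
T.~Hyttinen, V.~Kulikov and M.~Moreno, \emph{On $\Sigma^1_1$-completeness
of quasi-orders on $\kappa^\kappa$}, Fund. Math. \textbf{251} (2020),
245--268. Numbering follows arXiv:1804.02213.

\bibitem{Jen}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy},
Ann. Math. Logic \textbf{4} (1972), 229--308.

\end{thebibliography}

\end{document}
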